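\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{statement}{\begin{quote}\centering\itshape}{\end{quote}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\title{Discrete compact Bonnet pairs, Poncelet polygons\\ and isothermic nets with spherical parameter lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bonnet pair consists of two non-congruent surfaces with the same metric and mean curvature. The first compact examples were found by Bobenko, Hoffmann and Sageman-Furnas, who were led to them by a numerically computed pair of discrete tori. We prove that discrete compact Bonnet pairs exist, with $N\times kM$ vertices for all $N,M\ge5$ and $k\ge2$, and that they can be chosen to converge to smooth compact Bonnet pairs. The proof rests on an answer to a question of Affolter and Fairley: we construct all generic discrete isothermic nets with two families of spherical parameter lines. Each is assembled from two autoconjugate curves in $\RP^4$ that lie over polygons circumscribed about one conic. For constant cross-ratio these are Poncelet polygons.
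\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface is isothermic if it has conformal curvature-line coordinates. In discrete differential geometry, an \emph{isothermic net} is a Kœnigs net whose faces are inscribed in circles \cite{BP96,BS09}. Isothermic surfaces with planar or spherical curvature lines have a special role in the global theory. They include Wente's tori, and they are the source of the first compact \emph{Bonnet pairs} \cite{BHS25,BHS23}: two non-congruent immersed tori in $\R^3$ with the same metric and mean curvature.

The discrete theory came first in that discovery. The authors of \cite{BHS25} computed a discrete Bonnet pair on a $5\times7$ torus, and its geometry suggested the smooth construction. However, that example is numerical. As far as we know, the existence of a discrete compact Bonnet pair has not been proved. Discrete isothermic tori have been constructed by Darboux transformations \cite{CLO24} and by lifted-folding \cite{HS24}, but a Bonnet pair requires further periods to vanish.

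Affolter and Fairley \cite{AF25} showed that generic Kœnigs nets with parameter lines in $d$-dimensional subspaces correspond to pairs of \emph{autoconjugate curves}. Isothermic nets with spherical parameter lines typically violate their genericity condition, and they ask for an efficient construction of all such nets with two spherical families \cite[Section~11.2]{AF25}. Our first result gives one, and autoconjugate curves reappear in it.

\begin{statement}
Every generic isothermic net with two families of spherical parameter lines comes from two autoconjugate curves in $\RP^4$ that lie over polygons circumscribed about a common conic.
\end{statement}

Each vertex of the net is a linear expression in these data. If the cross-ratio of the faces is constant, then both polygons are inscribed in conics as well. Thus the periodicity of the net is governed by two Poncelet porisms, which can be studied separately. This leads to our second and principal result.

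\begin{statement}
Discrete compact Bonnet pairs exist, with $N\times kM$ vertices for all $N,M\ge5$ and $k\ge2$.
\end{statement}

The two tori of such a pair have directly congruent vertex stars at all corresponding vertices, and yet no isometry of $\R^3$ maps one net to the other. Our third result shows that they are discretizations in the analytic sense too.

\begin{statement}
Suitable sequences of these pairs converge to real-analytic compact Bonnet pairs.
\end{statement}

In particular, we obtain an independent proof that smooth compact Bonnet pairs exist.

Let us say what we take from earlier work. The passage from isothermic surfaces to Bonnet pairs is due to Bianchi and to Kamberov, Pedit and Pinkall \cite{KPP98}. Its discrete version is due to Hoffmann, Sageman-Furnas and Wardetzky and is described in \cite{BHS25}. From \cite{BHS25,BHS23} we take the plan of closing one family of planar curves on a rhombic lattice, and of then tuning a rotation angle and one period along a spherical family. Smooth isothermic surfaces with two spherical families were studied by Bernstein \cite{Ber01}, and the splitting in Lemma~\ref{lem:split} has a classical smooth counterpart \cite{Bla29}. In the discrete setting, \cite{BF25} treats circular nets with spherical parameter lines, and \cite{HS24} reduces isothermic nets with one spherical family to special discrete holomorphic maps. We do not use that reduction. The conic in our first result is the one found by Bobenko and Fairley \cite{BF21} for Kœnigs nets of lines.

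\subsection*{Plan of the paper}

Section~\ref{sec:iso} recalls isothermic nets, and Section~\ref{sec:results} contains the precise statements. The classification is proved in Sections~\ref{sec:spheres} and~\ref{sec:class}. In Section~\ref{sec:theta} we lift Poncelet polygons explicitly, and in Section~\ref{sec:closing} we solve the closing conditions. Section~\ref{sec:bonnet} constructs the Bonnet pairs and Section~\ref{sec:limit} treats the smooth limit. We end with open questions in Section~\ref{sec:end}.

\section{Isothermic nets}\label{sec:iso}

Points of $S^3$ are null lines in $\R^{4,1}$. A spacelike vector $s$ defines the sphere of points orthogonal to $s$. For a map $x$ on $\Z^2$ we write $x_1,x_2,x_{12}$ for its shifts by $(1,0),(0,1),(1,1)$. The \emph{column} $i$ is the curve $x(i,\cdot)$ and the \emph{row} $j$ is the curve $x(\cdot,j)$.

We consider nets in $S^3$ whose faces have four distinct vertices. By \cite{BS09}, such a net is isothermic if and only if it has a lift $x$ to the light cone that satisfies the \emph{Moutard equation}
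\begin{equation}\label{eq:moutard}
x_{12}+x=a\,(x_1+x_2),\qquad a\colon\Z^2\to\R\setminus\{0\}.
\end{equation}
The lift is unique up to a constant factor on each of the two colour classes of $\Z^2$.

We use two standard consequences of \eqref{eq:moutard}, valid in any vector space. First, $(x+x_{12})\wedge(x_1+x_2)=0$. This says that the discrete $1$-form
\begin{equation}\label{eq:eta}
\eta=x\wedge x_1\ \text{ on horizontal edges},\qquad \eta=-x\wedge x_2\ \text{ on vertical edges}
\end{equation}
is closed. Second, let $x$ be null for some symmetric bilinear form. Expanding $\ip{x_{12}}{x_{12}}=0$ gives $a\ip{x_1}{x_2}=\ip x{x_1}+\ip x{x_2}$, and hence $\ip{x_{12}}{x_2}=\ip x{x_1}$. Thus the \emph{labels}
\[
\alpha_i=\ip{x}{x_1},\qquad \beta_j=\ip{x}{x_2}
\]
depend on one index each. In $\R^{4,1}$, the vertices of a face are distinct if and only if $\alpha_i$, $\beta_j$ and $\alpha_i+\beta_j$ are non-zero. The cross-ratio of the face is then $-\alpha_i/\beta_j$.

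We also need the family of flat connections of an isothermic net \cite{BHRS15}. For a horizontal edge with endpoints $o,o'$ and label $\alpha$, transport vectors from $o'$ to $o$ by the orthogonal map
\begin{equation}\label{eq:gamma}
\Gamma_{oo'}(\lambda)z=z-\lambda\ip z{x(o')}\,x(o)+\frac{\lambda}{1-\alpha\lambda}\ip z{x(o)}\,x(o').
\end{equation}
It multiplies $x(o)$ by $1-\alpha\lambda$, divides $x(o')$ by the same factor, and fixes their orthogonal complement. On vertical edges the factor is $1+\beta\lambda$. The connection is flat for every $\lambda$, since both transports across a face multiply $x_1$ by $(1+\beta\lambda)/(1-\alpha\lambda)$ and $x_2$ by the inverse.

\section{Main results}\label{sec:results}

\subsection{Spherical parameter lines}

\begin{definition}\label{def:generic}
Let $x\colon\Z^2\to\R^{4,1}$ be an isothermic net whose columns lie on spheres $s_i$ and whose rows lie on spheres $t_j$. We call it \emph{generic} if the following hold.
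\begin{enumerate}
\item Each parameter line lies on only one sphere, and any three consecutive spheres of one family have non-zero Gram determinant.
\item Any three consecutive points of a parameter line are distinct.
\item The product of the values of $a$ on two adjacent faces is never $1$.
\item Each of the sequences $(\alpha_i)$ and $(\beta_j)$ is constant or injective.
\end{enumerate}
\end{definition}

Condition 3 says that the two Laplace transforms are nowhere Laplace degenerate in the sense of \cite{AF25}. Condition 4 covers constant cross-ratio as well as labels in general position.

Let $Y$ be the space of real polynomials in $w$ of degree at most two. The discriminant $C$ is a quadratic form on $Y$ of signature $(++-)$. We use the same letter for a quadratic form and its bilinear form. The tangent lines of the conic $C=0$ are $L(u)=\{y\in Y\mid y(u)=0\}$ for $u\in\R\cup\{\infty\}$. Two of them meet in
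\begin{equation}\label{eq:y}
y(u,v):=\frac{(w-u)(w-v)}{u-v}=(w-u)+\frac{(w-u)^2}{u-v}=-y(v,u).
\end{equation}
Formulas are extended to the value $\infty$ by continuity. A \emph{polygon} is a sequence $(u_i)$ with $u_i\ne u_{i+1}$. Its edges are the lines $L(u_i)$ and its vertices are the points $L(u_i)\cap L(u_{i+1})$.

\begin{definition}\label{def:lift}
Let $A$ be a quadratic form on $Y$, and let $D$ be a plane with a non-degenerate inner product. An \emph{$A$-lift} of a polygon $(u_i)$ is a sequence of linear maps $\Phi_i\colon L(u_i)\to D$ such that
\[
\ip{\Phi_iy}{\Phi_iy}=A(y),\qquad \Phi_i=\Phi_{i+1}\ \text{ on }\ L(u_i)\cap L(u_{i+1}).
\]
Its \emph{labels} are $\alpha_i=\ip{\Phi_iy}{\Phi_{i+1}y_1}-A(y,y_1)$, where $y=y(u_i,v)$ and $y_1=y(u_{i+1},v)$.
\end{definition}

The labels do not depend on $v$, by Lemma~\ref{lem:strip}. The graphs of the $\Phi_i$ are lines on the quadric $\ip\varphi\varphi=A(y)$ in $\mathrm P(Y\oplus D)=\RP^4$, and consecutive lines meet. Thus an $A$-lift is an autoconjugate curve in the sense of \cite[Definition~3.16]{AF25}, with $d=2$. Passing from $\Phi_i$ to $\Phi_{i+1}$ amounts to solving one quadratic equation.

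\begin{theorem}\label{thm:class}
Let $\R^{4,1}=D\oplus E\oplus\R n$ be an orthogonal decomposition with $\dim D=\dim E=2$ and $\nu=\ip nn=\pm1$. Let $A,B$ be quadratic forms and $\ell$ a linear form on $Y$ with
\begin{equation}\label{eq:ABl}
A+B+\nu\ell^2=0 .
\end{equation}
Let $(u_i)$ and $(v_j)$ be polygons with $u_i\ne v_j$ for all $i,j$. Let $\Phi$ be an $A$-lift of $(u_i)$ to $D$ with labels $\alpha_i$, and let $\Psi$ be a $B$-lift of $(v_j)$ to $E$ with labels $\beta_j$. If all $\alpha_i$, $\beta_j$ and $\alpha_i+\beta_j$ are non-zero, then
\begin{equation}\label{eq:net}
x(i,j)=\Phi_i(y)+\Psi_j(y)+\ell(y)\,n,\qquad y=y(u_i,v_j),
\end{equation}
is an isothermic net with labels $\alpha_i,\beta_j$ and with two families of spherical parameter lines. Conversely, every generic isothermic net with two families of spherical parameter lines is of this form.
\end{theorem}

\begin{theorem}\label{thm:poncelet}
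Let $A$ be non-degenerate and $\alpha\neq0$. Let $\mathcal P_\alpha$ be the conic defined by the adjugate of $A^{-1}+\frac2\alpha C^{-1}$. If an $A$-lift has the label $\alpha_i=\alpha$, then the vertex $L(u_i)\cap L(u_{i+1})$ lies on $\mathcal P_\alpha$. Conversely, if this vertex lies on $\mathcal P_\alpha$ and $\Phi_i$ is invertible, then exactly one $\Phi_{i+1}$ continues $\Phi_i$ with the label $\alpha$.
\end{theorem}

So lifts with constant label lie over Poncelet polygons, inscribed in $\mathcal P_\alpha$ and circumscribed about $C$.

\subsection{Bonnet pairs}

Let $x$ be an isothermic net with cross-ratio $-1$. Choose a timelike unit vector $\pp$ and identify $\pp^\perp$ with the quaternions $\HH$. Let $h\colon\Z^2\to\HH$ be the orthogonal projection of $x$. The expressions $\im(\bar hh')$ and $\im(h'\bar h)$ are linear in $h\wedge h'$. Since \eqref{eq:eta} is closed, there are nets $f^\pm\colon\Z^2\to\im\HH=\R^3$ with
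\begin{equation}\label{eq:bonnet}
\begin{aligned}
f^+_1-f^+&=\im(\bar hh_1),&\qquad f^+_2-f^+&=-\im(\bar hh_2),\\
f^-_1-f^-&=\im(h_1\bar h),&\qquad f^-_2-f^-&=-\im(h_2\bar h).
\end{aligned}
\end{equation}

\begin{definition}
The nets $f^\pm$ are a \emph{compact Bonnet pair} if both are doubly periodic, the two edges at each corner of each face are linearly independent, and no isometry $I$ of $\R^3$ satisfies $f^-=I\circ f^+$.
\end{definition}

\begin{remark}
Formula \eqref{eq:bonnet} is the discrete Bonnet transformation of \cite{BHS25}. Indeed, normalize the labels to $-2$, and let $f\colon\Z^2\to\im\HH$ be the stereographic image of the net. Then $h=(1+f)^2/r$ for a real function $r$ with $rr_1=|f_1-f|^2$, and the Christoffel dual satisfies $f^*_1-f^*=(f_1-f)/(rr_1)$. Expanding the squares gives
\[
f_1^\pm-f^\pm=2\im\big((\pm1-f)(f_1^*-f^*)(\pm1+f_1)\big),
\]
and likewise in the second direction.
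\end{remark}

\begin{remark}\label{rem:stars}
Since $\im(h'\bar h)=h\im(\bar hh')h^{-1}$, the rotation $z\mapsto hzh^{-1}$ maps the four edges of $f^+$ at a vertex to those of $f^-$. So all edge lengths and angles agree, and so does every curvature that is computed from vertex stars. For the kinematics of such pairs of nets see \cite{SHPS26}.
\end{remark}

\begin{theorem}\label{thm:bonnet}
For all integers $N,M\ge5$ and $k\ge2$ there is a compact Bonnet pair
\[
f^\pm\colon\ \Z/N\Z\times\Z/kM\Z\to\R^3 .
\]
It comes from an isothermic torus with cross-ratio $-1$ and two families of spherical parameter lines. Both nets are invariant under a rotation of order $k$.
\end{theorem}

\begin{theorem}\label{thm:limit}
For every $k\ge2$ there is a sequence of pairs as in Theorem~\ref{thm:bonnet}, with $N,M\to\infty$, that converges uniformly to two real-analytic immersions of a torus. These have the same metric and the same mean curvature, and are not congruent.
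\end{theorem}

\section{The two families of spheres}\label{sec:spheres}

In this section $x$ is generic in the sense of Definition~\ref{def:generic}. Pairing \eqref{eq:moutard} with $s_{i\pm1}$ gives
\begin{equation}\label{eq:neighbour}
\begin{aligned}
\ip{x(i,j)}{s_{i+1}}&=a(i,j)\,\ip{x(i,j+1)}{s_{i+1}},\\
\ip{x(i,j+1)}{s_{i-1}}&=a(i-1,j)\,\ip{x(i,j)}{s_{i-1}}.
\end{aligned}
\end{equation}
Column $i$ lies on only one sphere, so none of these numbers is zero.

\begin{lemma}\label{lem:split}
There is an orthogonal decomposition $\R^{4,1}=D\oplus E\oplus\R n$ with $\dim D=\dim E=2$ such that the $s_i$ span $S=D\oplus\R n$ and the $t_j$ span $T=E\oplus\R n$.
\end{lemma}

\begin{proof}
Transport along column $i$ fixes $s_i$. By flatness, $s_i$ therefore extends to a parallel section $s_i(\lambda)$ on $\Z^2$, which is rational in $\lambda$ and equals $s_i$ at $\lambda=0$. Define $t_j(\lambda)$ in the same way. Evaluating at the vertex $(i,j)$ shows that
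\[
\ip{s_i(\lambda)}{t_j(\lambda)}=\ip{s_i}{t_j}.
\]
Let $\mathcal S$ and $\mathcal T$ be the spans of these sections over the field $\R(\lambda)$, and put $\mathcal D=\mathcal S\cap\mathcal T^\perp$. Every real relation $\sum c_is_i=0$ gives an element $\sum c_is_i(\lambda)$ of $\mathcal D$. We claim that $\dim\mathcal D\ge2$.

Suppose that $\alpha_i=\alpha$ is constant. For $i\ge1$, the value of $s_i(\lambda)$ at $(0,0)$ has a pole of order exactly $i$ at $1/\alpha$, with leading coefficient proportional to $x(1,0)$. This follows from \eqref{eq:gamma} by transporting along row $0$. The first step creates a pole because $\ip{s_i}{x(i-1,0)}\ne0$. Each further step raises its order because $\ip{x(m+1,0)}{x(m-1,0)}\ne0$. So a non-trivial relation among $s_1,\dots,s_6$ gives an element of $\mathcal D$ whose leading coefficient is proportional to $x(1,0)$. A relation among $s_{-1},\dots,s_{-6}$ gives one whose leading coefficient is proportional to $x(-1,0)$. These two elements are independent.

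Now suppose that $(\alpha_i)$ is injective and that $\dim\mathcal D\le1$. For all but finitely many $i\ge0$, the vector $s_{i+1}$ is a combination of $s_0,\dots,s_i$, and $s_i$ is a combination of $s_{i+1},s_{i+2},\dots$. Fix such an $i$, and put $o=(i,0)$, $o'=(i+1,0)$ and $\varepsilon=1-\alpha_i\lambda$. The first relation gives an element of $\mathcal D$ which at $o$ has a pole at $\varepsilon=0$, with residue proportional to $x(o')$. The second gives an element which at $o'$ has a pole there, with residue proportional to $x(o)$.

Let $d$ be a generator of $\mathcal D$ whose coordinates at $(0,0)$ are coprime polynomials. At $o$ it is regular and non-zero at $\varepsilon=0$. Its values at $o$ and $o'$ have the form
\[
g\,x(o)+g'x(o')+z\qquad\text{and}\qquad \varepsilon^{-1}g\,x(o)+\varepsilon g'x(o')+z,
\]
with $z\perp x(o),x(o')$. The first residue shows that $g=0$, $z=0$ and $g'\ne0$ at $\varepsilon=0$. The second then forces the zero of $g$ to be simple. Hence the polynomial $\ip dd=2\alpha_igg'+\ip zz$ has a simple zero at $1/\alpha_i$. This cannot happen for infinitely many $i$, and the claim follows.

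By symmetry, $\dim(\mathcal T\cap\mathcal S^\perp)\ge2$. So $\mathcal S$ and $\mathcal T$ have dimension at most three, and the matrix $(\ip{s_i}{t_j})$ has rank at most one. Setting $\lambda=0$ and using the Gram determinants, we see that the spans $S$ and $T$ are non-degenerate and three-dimensional. Put $D=T^\perp$ and $E=S^\perp$. The rank bound gives $D\subset S$, that is $D\perp E$, and $n$ is a unit vector orthogonal to both.
\end{proof}

\section{Classification}\label{sec:class}

\begin{lemma}\label{lem:strip}
Let $\Phi$ be an $A$-lift of $(u_i)$, and let $(v_j)$ be a polygon with $u_i\ne v_j$ for all $i,j$. Then $y=y(u_i,v_j)$ and $\varphi=\Phi_i(y)$ satisfy \eqref{eq:moutard} with
\begin{equation}\label{eq:a}
a(i,j)=\frac{(u_{i+1}-v_j)(u_i-v_{j+1})}{(u_i-v_j)(u_{i+1}-v_{j+1})}.
\end{equation}
The labels of $\Phi$ do not depend on $v$.
\end{lemma}

\begin{proof}
For $y$, evaluate both sides at $w=u_i,u_{i+1},v_j$. Now write the equation as
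\begin{equation}\label{eq:vertex}
y-ay_2=ay_1-y_{12}.
\end{equation}
The left side lies in $L(u_i)$ and the right side in $L(u_{i+1})$. Since $\Phi_i=\Phi_{i+1}$ on the intersection, $\varphi$ satisfies the same equation. Finally, $(y,\varphi)$ is null for the form $\ip\varphi\varphi-A(y)$, so its horizontal labels do not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:strip} and its counterpart for $\Psi$, the map \eqref{eq:net} satisfies \eqref{eq:moutard}. It is null by \eqref{eq:ABl}. Along a row we have
\[
\ip x{x_1}=\ip{\Phi_iy}{\Phi_{i+1}y_1}+B(y,y_1)+\nu\ell(y)\ell(y_1)=\alpha_i .
\]
Column $i$ lies in the sum of $E$ and a linear image of $L(u_i)$, and so in a hyperplane. The arguments for $\beta_j$ and for the rows are the same.

Conversely, let $x$ be generic. Using Lemma~\ref{lem:split}, write $x=\varphi+\psi+\ell n$ with $\varphi\in D$ and $\psi\in E$. We first construct a net of lines, then the conic, and then the quadratic forms.

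\emph{The net of lines.} Let $U_i$ be the space of restrictions to column $i$ of the functions $\ip xs$ with $s\in S$. It is two-dimensional. On the strip between columns $i$ and $i\pm1$, the scalar solutions of \eqref{eq:moutard} that vanish on column $i$ are the multiples of $\ip x{s_i}$. So a solution whose restriction to column $i$ lies in $U_i$ agrees on this strip with some $\ip xs$, and its restriction to column $i\pm1$ lies in $U_{i\pm1}$. Define $U'_j$ for the rows in the same way, using $T$.

A scalar solution is determined by arbitrary values on column $0$ and row $0$. Hence the solutions with restrictions in $U_0$ and $U_0'$ form a space $Y^*$ of dimension $2+2-1=3$. All their restrictions lie in the spaces $U_i$ and $U'_j$, and $\ell\in Y^*$. Evaluation at the vertices defines a solution $y$ of \eqref{eq:moutard} with values in the dual space of $Y^*$. Its parameter lines are straight.

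By \eqref{eq:neighbour} and condition 3, an element of $U_i$ that vanishes at two adjacent vertices is zero. The same holds for $U_j'$. So an element of $Y^*$ that vanishes at $(i,j)$, $(i+1,j)$ and $(i,j+1)$ is zero, and any three vertices of a face of $y$ are independent. By \eqref{eq:vertex}, column $i$ meets its two neighbours in the points $y-a(i,j)y_2$ and $y_2-a(i-1,j)y$, which are distinct by condition 3. Thus no three consecutive columns are concurrent, and likewise for rows.

\emph{The conic.} Let a Kœnigs net in $\RP^2$ have non-degenerate faces and straight parameter lines, no three consecutive ones of a family being concurrent. Then all parameter lines are tangent to a non-degenerate conic; see \cite{BF21} and the case $d=1$ of \cite[Theorem~3.14]{AF25}. We may therefore identify the dual of $Y^*$ with $Y$ so that the columns are $L(u_i)$ and the rows are $L(v_j)$, with finite parameters. Here $u_i\ne v_j$, and three consecutive parameters of a family are distinct. Moutard lifts are unique up to constants on the colour classes. After rescaling $x$ by such constants, we have $y(i,j)=y(u_i,v_j)$.

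The components of $\varphi$ restrict to elements of $U_i$, and $Y^*$ restricts onto $U_i$. So $\varphi(i,j)=\Phi_i(y(i,j))$ for a linear map $\Phi_i\colon L(u_i)\to D$. Equation \eqref{eq:vertex} holds for both $y$ and $\varphi$, which gives $\Phi_i=\Phi_{i+1}$ on $L(u_i)\cap L(u_{i+1})$. We obtain $\Psi_j$ in the same way.

\emph{The quadratic forms.} Consider
\[
(u_i-v_j)^2\ip\varphi\varphi=-(u_i-v_j)^2\big(\ip\psi\psi+\nu\ell^2\big).
\]
For fixed $i$ the left side is a quadratic polynomial in $v_j$, and for fixed $j$ the right side is a quadratic polynomial in $u_i$. By interpolation, both equal $F(u_i,v_j)$ for a polynomial $F$ of degree at most two in each variable. Moreover, $F(u_i,v)$ is the squared norm of $\Phi_i((w-u_i)(w-v))$ for all $v$. Hence $F(u_i,u_{i+1})=F(u_{i+1},u_i)$.

The difference $F(u,v)-F(v,u)$ is $u-v$ times a linear form on $Y$ evaluated at $(w-u)(w-v)$. This form vanishes at all vertices of the polygon $(u_i)$, and three consecutive vertices span $Y$. So $F$ is symmetric, that is $F(u,v)=A((w-u)(w-v))$ for a quadratic form $A$. Then $\Phi$ is an $A$-lift and $\Psi$ is a lift for $B=-A-\nu\ell^2$.
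\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poncelet}]
Use the basis $y=y(u_i,v)$, $y_1=y(u_{i+1},v)$, $W=y(u_i,u_{i+1})$ of $Y$. By \eqref{eq:y},
\[
C=\begin{pmatrix}1&1&1\\1&1&-1\\1&-1&1\end{pmatrix},\qquad
C^{-1}=\frac12\begin{pmatrix}0&1&1\\1&0&-1\\1&-1&0\end{pmatrix}.
\]
Let $G$ be the matrix of $A$ with $\alpha$ added to the entries $(1,2)$ and $(2,1)$. In terms of the entries of $A^{-1}$,
\[
\det G=\det A\cdot\big((1+\alpha A^{12})^2-\alpha^2A^{11}A^{22}\big).
\]
The adjugate of $A^{-1}+\frac2\alpha C^{-1}$ takes the value $A^{11}A^{22}-(A^{12}+1/\alpha)^2$ at $W$. So $W\in\mathcal P_\alpha$ if and only if $G$ is singular.

If $\alpha_i=\alpha$, then $G$ is the Gram matrix of $\Phi_iy$, $\Phi_{i+1}y_1$ and $\Phi_iW$. These lie in a plane, so $G$ is singular. Conversely, if $\Phi_i$ is invertible, then the prescribed inner products with $\Phi_iy$ and $\Phi_iW$ determine $\Phi_{i+1}y_1$. Its squared norm is $A(y_1)$ exactly when $G$ is singular.
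\end{proof}

\section{Lifts of Poncelet polygons}\label{sec:theta}

For $\rho=e^{-2b}\in(0,1)$ put
\[
\vartheta(z)=\sum_{m\ge0}(-1)^m(-\rho)^{m(m+1)/2}\sin(2m+1)z=\sin z+\rho\sin3z-\rho^3\sin5z-\rho^6\sin7z+\cdots.
\]
Up to a constant, this is Jacobi's $\vartheta_1$ for the rhombic lattice $\Lambda$ generated by $\pi$ and $\frac\pi2+\ii b$. We use its standard properties \cite{WW27}. It is positive on $(0,\pi)$, and up to a positive constant it equals
\begin{equation}\label{eq:product}
\sin z\prod_{m\ge1}\big(1-(-\rho)^me^{2\ii z}\big)\big(1-(-\rho)^me^{-2\ii z}\big).
\end{equation}

Let $\wp$ be the Weierstrass function of $\Lambda$, and write $\wp'^2=4\chi(\wp)$. The cubic $\chi$ has the real root $e_1=\wp(\frac\pi2)$ and two non-real roots $e_2,e_3$. On $(0,\frac\pi2]$ the function $\wp$ decreases to $e_1$, and on $\ii(0,b]$ it increases from $-\infty$ to $e_1$. With $Z=\vartheta'/\vartheta$ and Hermite's function
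\[
K(\sigma,\zeta)=\frac{\vartheta'(0)\vartheta(\sigma+\zeta)}{\vartheta(\sigma)\vartheta(\zeta)},
\]
we have
\begin{equation}\label{eq:K}
K(\sigma,\zeta)K(\sigma,-\zeta)=\wp(\sigma)-\wp(\zeta),\qquad \wp'(\zeta)=-\frac{\vartheta'(0)^3\vartheta(2\zeta)}{\vartheta(\zeta)^4}.
\end{equation}
The following form of the Euler--Chasles correspondence describes the conics of a Poncelet porism.

\begin{lemma}\label{lem:J}
There is a real $C$-self-adjoint operator $J$ on $Y$, with eigenvalues $e_1,e_2,e_3$, such that for $y=y(\wp(\sigma),\wp(r))$
\[
H_\tau(y):=\big(\wp(\sigma+r)-\tau\big)\big(\wp(\sigma-r)-\tau\big)=\chi(\tau)\,C\big(y,(\tau-J)^{-1}y\big).
\]
\end{lemma}

\begin{proof}
Write $\wp-e_m=g_m^2$, where $g_m$ is odd and periodic up to sign. The function $\lambda_m=g_m(\sigma+r)g_m(\sigma-r)$ is even and elliptic in each variable, with simple poles at $r=\pm\sigma$. It changes sign when $\sigma$ and $r$ are exchanged. So $(u-v)\lambda_m$ is a symmetric polynomial of degree at most one in each of $u=\wp(\sigma)$ and $v=\wp(r)$. That is, $\lambda_m$ is a linear form in $y$. Interpolation in $\tau$ gives
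\[
H_\tau=\chi(\tau)\sum_m\frac{\lambda_m^2}{\chi'(e_m)(\tau-e_m)}.
\]
The coefficient of $\tau^2$ shows that $\sum\lambda_m^2/\chi'(e_m)=1=C(y)$. Hence the $\lambda_m$ are independent, and we define $J$ by $\lambda_m\circ J=e_m\lambda_m$. It is real because $H_\tau$ is real for real $\tau$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N\ge5$, $\delta=\pi/N$ and $\sigma_i=\sigma_0+i\delta$, where $\sigma_0$ is real and $2\sigma_0\notin\delta\Z$. Let $\zeta\in(\delta,\frac\pi2)$ or $\zeta\in\ii(0,b)$, and put
\[
\tau=\wp(\zeta),\qquad c=c(\zeta)=\frac{\vartheta(\zeta-\delta)}{\vartheta(\zeta+\delta)},\qquad F(y)=(\wp(\delta)-\tau)\,C\big(y,(J-\tau)^{-1}y\big).
\]
The $N$-periodic polygon $u_i=\wp(\sigma_i)$ has an $F$-lift $\Phi$ with the following properties.
\begin{enumerate}
\item Its plane is Lorentzian for real $\zeta$ and Euclidean for imaginary $\zeta$. Each $\Phi_i$ is invertible.
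\item $\Phi_{i+N}$ is $\Phi_i$ followed by the boost or rotation with eigenvalues $c^{\pm N}$.
\item All labels equal $-2$.
\item If $c'(\zeta)=0$, then $\sum_{i=0}^{N-1}\Phi_i(y(u_i,v))\wedge\Phi_{i+1}(y(u_{i+1},v))=0$ for every $v\notin\{u_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:phi}
\varphi_i^\pm\big(y(u_i,\wp(r))\big)=c^{\pm i}K(\sigma_i+r,\pm\zeta)K(\sigma_i-r,\pm\zeta).
\end{equation}
The right side is even and elliptic in $r$, with at most simple poles at $\pm\sigma_i$. By \eqref{eq:y} it therefore defines a linear form on $L(u_i)$. We have $\varphi_i^+\varphi_i^-=H_\tau$ by \eqref{eq:K}. The forms for $i$ and $i+1$ agree at $y(u_i,u_{i+1})=-y(u_{i+1},u_i)$, because $K(-\delta,\pm\zeta)=-c^{\pm1}K(\delta,\pm\zeta)$. So $\Phi_i=(\varphi_i^+,\varphi_i^-)$ is an $F$-lift for the inner product
\begin{equation}\label{eq:norm}
\ip\varphi\varphi=-\frac{\wp(\delta)-\tau}{\chi(\tau)}\,\varphi^+\varphi^- .
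\end{equation}
For real $\zeta$, both $\varphi^\pm$ are real. For imaginary $\zeta$, we have $|c|=1$, $\varphi^-=\overline{\varphi^+}$ and $\chi(\tau)<0<\wp(\delta)-\tau$. The forms $\varphi_i^\pm$ vanish at the points $v=\wp(\sigma_i\pm\zeta)$, which are distinct because $2\sigma_i,2\zeta\notin\Lambda$. This proves 1. Since $K$ is $\pi$-periodic in $\sigma$, we also get 2.

The label in 3 does not depend on $v$. Neither does the sum in 4, since \eqref{eq:eta} is closed and the isometry in 2 has determinant one. So we take $r=0$, that is $v=\infty$. Put
\[
\Omega_\pm(\sigma)=K(\sigma,\pm\zeta)K(\sigma+\delta,\mp\zeta).
\]
At $\sigma=\sigma_i$ we have $\varphi_i^+\varphi_{i+1}^-=c^{-1}\Omega_+^2$ and $\varphi_i^-\varphi_{i+1}^+=c\,\Omega_-^2$. On $L(\infty)$ the form $H_\tau$ is the square of the linear form $y\mapsto y(\tau)$. Hence $H_\tau(y,y_1)=(u_i-\tau)(u_{i+1}-\tau)=\Omega_+\Omega_-$.

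The functions $\Omega_\pm$ are elliptic, with at most simple poles at $0$ and $-\delta$. The residue of $\Omega_+-c\,\Omega_-$ at $0$ is $K(\delta,-\zeta)-cK(\delta,\zeta)=0$. So this function is a constant $\gamma$. Since $\Omega_-(\zeta)=0$, we have $\gamma=\Omega_+(\zeta)$. By \eqref{eq:K}, the label with respect to $\varphi^+\varphi^-$ is
\[
\frac{(\Omega_+-c\,\Omega_-)^2}{2c}=\frac{\vartheta'(0)^4\vartheta(2\zeta)^2\vartheta(\delta)^2}{2\vartheta(\zeta)^6\vartheta(\zeta+\delta)\vartheta(\zeta-\delta)}=\frac{2\chi(\tau)}{\wp(\delta)-\tau}.
\]
Together with \eqref{eq:norm} this gives 3.

Finally, $\varphi_i^+\varphi_{i+1}^--\varphi_i^-\varphi_{i+1}^+=c^{-1}\gamma\,(\Omega_++c\,\Omega_-)$. The poles show that
\[
\Omega_++c\,\Omega_-=\gamma_1\big(Z(\sigma)-Z(\sigma+\delta)\big)+\gamma_2
\]
with constants $\gamma_1,\gamma_2$. The left side takes the values $\pm\gamma$ at $\sigma=\pm\zeta$. Adding these two equations gives $2\gamma_2=\gamma_1\big(Z(\zeta+\delta)-Z(\zeta-\delta)\big)=-\gamma_1c'(\zeta)/c$. The terms with $Z$ telescope over a period, and 4 follows.
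\end{proof}

\section{Closing conditions}\label{sec:closing}

We need two estimates, for $\rho=\frac13$ and $0<\delta\le\frac\pi5$. In this range $\cos2\delta>0.3$, $\sin5\delta\ge0$ and $2\cos\delta\cos2\delta\ge\frac12$. Bounding the remaining terms with $|\sin m\delta|\le m\sin\delta$ and $|\cos m\delta|\le1$, we get
\begin{equation}\label{eq:estimates}
\begin{aligned}
\vartheta'(\tfrac\pi2+\delta)&=-\sin\delta+\sin3\delta+\tfrac5{27}\sin5\delta-\cdots\ \ge\ (2\cos2\delta-0.07)\sin\delta>0,\\
\vartheta'(\delta)&=\cos\delta+\cos3\delta-\tfrac5{27}\cos5\delta-\cdots\ \ge\ 2\cos\delta\cos2\delta-0.2>0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:boost}
Let $\delta=\pi/N$ with $N\ge5$. For every real $\zeta<\frac\pi2$ sufficiently close to $\frac\pi2$ there is $\rho\in(0,\frac13)$ with $c(\zeta)=1$. The number $(\wp(\delta)-\tau)/(\tau-e_1)$ tends to $+\infty$ as $\zeta\to\frac\pi2$.
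\end{lemma}

\begin{proof}
The function $\vartheta(\zeta+\delta)-\vartheta(\zeta-\delta)$ vanishes at $\zeta=\frac\pi2$, with derivative $2\vartheta'(\frac\pi2+\delta)$. This derivative is negative for $\rho=0$ and positive for $\rho=\frac13$. So for $\zeta$ slightly smaller than $\frac\pi2$, the function changes sign as $\rho$ runs through $[0,\frac13]$. By \eqref{eq:K}, the number in the statement equals
\[
\frac{\vartheta(\zeta+\delta)\,\vartheta(\zeta-\delta)\,\vartheta(\frac\pi2)^2}{\vartheta(\delta)^2\,\vartheta(\frac\pi2-\zeta)^2},
\]
which tends to $+\infty$ uniformly for $\rho\in[0,\frac13]$.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $\delta=\pi/M$ with $M\ge5$, and let $k\ge2$. There are $\rho\in(0,\frac13)$ and $\zeta\in\ii(0,b)$ with $c'(\zeta)=0$ and $c(\zeta)^M=e^{2\pi\ii/k}$.
\end{lemma}

\begin{proof}
For $\xi\in[0,b]$ write $c(\ii\xi)=e^{\ii\theta(\xi)}$, where $\theta(\xi)=\pi-2\arg\vartheta(\delta+\ii\xi)$ and $\theta(0)=\pi$. By \eqref{eq:product},
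\[
\theta(\xi)=\pi-2\arg\sin(\delta+\ii\xi)-2\arg\big(1+\rho e^{2\xi-2\ii\delta}\big)+O(\rho).
\]
As $\rho\to0$, it follows that $\theta(b/2)\to2\delta$ and $\theta(b)\to4\delta$. The quasi-periodicity of $\vartheta$ gives $c(\ii b)=e^{4\ii\delta}$. So by continuity $\theta(b)=4\delta$ for all $\rho$.

The derivative $\theta'(\xi)$ is the value of $Z(\zeta-\delta)-Z(\zeta+\delta)$ at $\zeta=\ii\xi$. This is an even elliptic function with simple poles at $\pm\delta$, hence an affine function of $1/(\wp(\zeta)-\wp(\delta))$. So $\theta'$ is monotone on $[0,b]$. Its values at the endpoints are $-2Z(\delta)$ and $-2Z(\frac\pi2+\delta)$. For $\rho=\frac13$ both are negative by \eqref{eq:estimates}, and therefore $\min\theta=\theta(b)=4\delta$.

The minimum of $\theta$ on $[0,b]$ depends continuously on $\rho$. Hence for some $\rho\in(0,\frac13)$ it equals $(2+\frac2k)\delta$. This value is smaller than both $\theta(0)$ and $\theta(b)$. So it is attained at an interior critical point, and there $M\theta=2\pi+2\pi/k$.
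\end{proof}

\section{Compact Bonnet pairs}\label{sec:bonnet}

The two closing problems have been solved on different elliptic curves. The next lemma fits the solutions together.

\begin{lemma}\label{lem:rankone}
Let $P$ and $Q$ be $C$-self-adjoint operators on $Y$, each with one real and two non-real eigenvalues. Suppose that the real eigenvalues satisfy $\mu_P>\mu_Q$. Then there are an isometry $g$ of $(Y,C)$ and a linear form $\ell\ne0$ with
\[
C(y,gPg^{-1}y)=C(y,Qy)+\ell(y)^2 .
\]
\end{lemma}

\begin{proof}
The invariant plane of $Q$ is orthogonal to its real eigenvector. On this plane $Q$ is multiplication by a non-real number $\mu'$, for a suitable complex structure, and self-adjointness makes $C$ the real part of a complex quadratic form. In view of the signature of $C$, there are coordinates $(y_0,y')\in\R\times\mathbb C$ with
\[
C=y_0^2+\operatorname{Re}(y'^2),\qquad Q(y_0,y')=(\mu_Qy_0,\mu'y').
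\]
In particular, such an operator is determined by its eigenvalues up to an isometry. For $z=(z_0,z')$, the operator $P_z=Q+z\,C(z,\cdot)$ satisfies
\[
\frac{\det(\lambda-P_z)}{\det(\lambda-Q)}=1-\frac{z_0^2}{\lambda-\mu_Q}-\frac12\Big(\frac{z'^2}{\lambda-\mu'}+\frac{\bar z'^2}{\lambda-\bar\mu'}\Big).
\]
The residue of $\det(\lambda-P)/\det(\lambda-Q)$ at $\mu_Q$ has the sign of $\mu_Q-\mu_P$, so it is negative. Hence we can choose $z\ne0$ so that $P_z$ and $P$ have the same eigenvalues. Take $\ell=C(z,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bonnet}]
\emph{The isothermic torus.} Apply Lemma~\ref{lem:lift} with period $M$ to the data of Lemma~\ref{lem:rotation}, which we mark with tildes. We get a polygon $(v_j)$ and a $B$-lift $\Psi$ to a Euclidean plane $E$, where
\[
B=C(\cdot,Q\,\cdot),\qquad Q=(\tilde\wp(\tilde\delta)-\tilde\tau)(\tilde J-\tilde\tau)^{-1}.
\]
Apply it also with period $N$ to the data of Lemma~\ref{lem:boost}. We get a polygon $(u_i)$ and an $N$-periodic $A$-lift $\Phi$ to a Lorentzian plane $D$, where
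\[
A=-C(\cdot,P\,\cdot),\qquad P=(\wp(\delta)-\tau)(\tau-J)^{-1}.
\]
By Lemma~\ref{lem:boost} we can choose $\zeta$ so that $\mu_P>\mu_Q$. Isometries of $(Y,C)$ carry polygons and lifts to polygons and lifts, and they preserve labels. So by Lemma~\ref{lem:rankone} we may assume that $A+B+\ell^2=0$ with $\ell\ne0$.

The form $A$ is indefinite on $L(u_i)$, whereas $-A=B+\ell^2$ is positive on $L(v_j)$. Hence $u_i\ne v_j$. With $\ip nn=1$, the space $D\oplus E\oplus\R n$ has signature $(4,1)$. Theorem~\ref{thm:class} now gives an isothermic net $x$ with all labels $-2$, and so with cross-ratio $-1$. It satisfies
\[
x(i+N,j)=x(i,j),\qquad x(i,j+M)=R\,x(i,j),
\]
where $R$ rotates $E$ by $2\pi/k$ and fixes $S=D\oplus\R n$.

\emph{The periods.} Let $\Pi_1$ and $\Pi_2$ be the sums of \eqref{eq:eta} along a closed row and a closed column. They do not depend on the choice of row and column, and they are invariant under $R$. So both lie in $\Lambda^2E\oplus\Lambda^2S$. By \eqref{eq:y}, the vectors $y(u_i,v_j)$ of one parameter line lie on an affine line. Therefore $\sum y\wedge y_1=0$ along a closed row, and $\sum y\wedge y_2=0$ along a closed column.

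Along a column, the $S$-component of $x$ is linear in $y$. So the $\Lambda^2S$-component of $\Pi_2$ vanishes. Its $\Lambda^2E$-component vanishes by Lemma~\ref{lem:lift}(4). Thus $\Pi_2=0$.

Along a row, the $E$-component of $x$ is linear in $y$, and so $\Pi_1\in\Lambda^2S$. Since $\Psi_0$ is invertible, row $0$ is orthogonal to a vector $n+e$ with $e\in E$. Contracting $\Pi_1$ with this vector gives zero. Thus $\Pi_1\in\Lambda^2D$.

Now choose $\pp$ in $D$. The projection to $\pp^\perp$ maps $D$ to a line, so it annihilates $\Lambda^2D$. Hence $f^+$ and $f^-$ have the periods $(N,0)$ and $(0,kM)$. The map $R$ is a rotation of one plane in $\HH$, and it rotates the edges of $f^\pm$ by the angle $2\pi/k$. Since the nets close up, they are invariant under rotations of order $k$.

\emph{Non-degeneracy.} The three-dimensional span of a face of $x$ projects onto $E$, because $\Psi_j$ is invertible. So it does not contain $D$. For all but finitely many $\pp\in D$ it therefore does not contain $\pp$. Then $h$ takes independent values at any three vertices of a face, and the two edges of $f^\pm$ at each corner are independent.

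Next, the vectors orthogonal to the whole net $x$ form an $R$-invariant space. It meets neither $E$ nor $D$, since $\Psi_j$ and $\Phi_i$ are invertible. It does not contain $n$, since $\ell\ne0$ and $y$ spans $Y$. So it is zero, or it is a line in $S$ that is not orthogonal to $D$. After excluding one more direction for $\pp$, the values of $h$ span $\HH$.

\emph{Non-congruence.} Suppose that $f^-=I\circ f^+$, and let $I_0$ be the linear part of $I$. By Remark~\ref{rem:stars}, at each vertex $I_0$ agrees on a plane with the rotation $z\mapsto hzh^{-1}$. If $\det I_0=1$, the two maps are equal, and all values of $h$ are proportional. If $\det I_0=-1$, write $-I_0z=qzq^{-1}$ with $q\in\HH$. Then conjugation by $q^{-1}h$ is minus a reflection, that is a half-turn, so $q^{-1}h$ is imaginary at every vertex. In both cases $h$ does not span $\HH$, a contradiction.
\end{proof}

\section{The smooth limit}\label{sec:limit}

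\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We take $N=mM$, with a large integer $m$ that is fixed below, and let $M\to\infty$. The initial values $\sigma_0,\tilde\sigma_0$ are fixed irrational multiples of $\pi$.

\emph{The closing data converge.} Fix $\zeta\in[\frac{3\pi}{10},\frac\pi2)$. The Weierstrass invariant $g_2$ vanishes for only countably many $\rho$, so we may assume that $g_2$ and $\wp(\zeta)$ never vanish together. The value $\vartheta'(\zeta)$ is positive for $\rho=0$, and negative for $\rho=\frac13$ by \eqref{eq:estimates}. So it changes sign at an isolated zero $\rho\in(0,\frac13)$. Since $(\vartheta(\zeta+\delta)-\vartheta(\zeta-\delta))/\delta\to2\vartheta'(\zeta)$, the equation $c(\zeta)=1$ has solutions $\rho_N\to\rho$.

For the second polygon we use the notation of Lemma~\ref{lem:rotation}. The quotient $\theta/\delta$ tends to $\theta_0(\xi)=2\ii Z(\ii\xi)$, locally uniformly for $0<\rho\le\frac13$ and $0<\xi\le b$. This function has a pole at $0$, we have $\theta_0(b)=4$, and $\theta_0(b/2)\to2$ as $\rho\to0$. So for large $M$ the parameter $\rho$ in that lemma can be chosen in a fixed interval $[\rho_0,\frac13]$ with $\rho_0>0$. The minimum point stays away from $b$, since the minimum of $\theta/\delta$ is at most $3$. To its right, $\theta/\delta$ increases to $4$, so it also stays away from $0$. Along a subsequence, $\tilde\rho$ and $\tilde\zeta$ therefore converge to admissible values.

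Multiply $x$ by $\tilde\delta$, so that all labels become $-2\tilde\delta^2$. Then $Q\to Q_0=(\tilde J-\tilde\tau)^{-1}$ and $P\to m^2P_0$, where $P_0=(\tau-J)^{-1}$. For large $m$ the hypothesis of Lemma~\ref{lem:rankone} holds in the limit. The normal forms in its proof vary continuously up to signs, so $g$ and $\ell$ converge along a subsequence. From now on $P,Q,A,B,\ell$ denote the limits, after the isometry $g$ has been applied.

\emph{The parameter ranges are disjoint.} The lines $L(u_i)$ and $L(v_j)$ are samples of two closed arcs of tangents of the conic, traced out by real $\sigma$ and $\tilde\sigma$. Suppose that the two limit arcs share a line $L=z^\perp$, where $C(z)=0$. On $L$ we have $0\le B\le-A$, while $A$ is a product of two real linear forms. So $A$ and $B$ are both singular on $L$, which means that
\[
C(z,P^{-1}z)=C(z,Q^{-1}z)=0.
\]
The difference $P^{-1}-Q^{-1}$ has the form $\pm z_*C(z_*,\cdot)$, and hence $z\in z_*^\perp$. The polynomial $\det(\lambda-P^{-1})-\det(\lambda-Q^{-1})$ is a constant multiple of the Gram determinant of $C(\cdot,(\lambda-Q^{-1})\,\cdot)$ on $z_*^\perp$. As $z$ is null for this form for every $\lambda$, the polynomial is a constant multiple of a square.

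Let $p_i$ and $q_i$ be the elementary symmetric functions of the eigenvalues of $P_0^{-1}$ and $Q_0^{-1}$, and put $\kappa=m^{-2}$. We have shown that
\[
(q_2-\kappa^2p_2)^2=4(q_1-\kappa p_1)(q_3-\kappa^3p_3).
\]
If this held for infinitely many $m$, then the coefficients of $\kappa$ and $\kappa^4$ would give $p_1=p_2=0$, because $q_3\ne0$. This means $\tau=g_2=0$, which we have excluded. So we can fix $m$ such that the arcs are disjoint.

\emph{The limit surfaces.} In \eqref{eq:phi} replace $\sigma_i$ and $\tilde\sigma_j$ by real variables, and replace $\tilde c^{\,j}$ by $\exp(\ii(2+\frac2k)(\tilde\sigma-\tilde\sigma_0))$. Since the arcs are disjoint, \eqref{eq:net} then defines for large $M$ a real-analytic map on $\R/\pi\Z\times\R/k\pi\Z$ that interpolates the net. These maps converge with all derivatives to a real-analytic map $x$ into the light cone. The labels and \eqref{eq:moutard} become
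\[
\ip{x_\sigma}{x_\sigma}=4m^2,\qquad \ip{x_{\tilde\sigma}}{x_{\tilde\sigma}}=4,\qquad x_{\sigma\tilde\sigma}\in\R x .
\]
In particular $\ip{x_\sigma}{x_{\tilde\sigma}}=0$, so $x$ is an immersed torus in $S^3$ with conformal coordinates $(m\sigma,\tilde\sigma)$.

Choose $\pp$ outside the countably many directions that are excluded in Section~\ref{sec:bonnet} for the nets and for the limit. The sums \eqref{eq:bonnet} converge uniformly to doubly periodic maps with
\[
df^+=\im(\bar hh_\sigma)\,d\sigma-\im(\bar hh_{\tilde\sigma})\,d\tilde\sigma,\qquad df^-=h\,df^+h^{-1}.
\]
These are conformal immersions with the same metric, because $h/|h|$ is a conformal immersion. The rotation by $h$ also maps $f^+_{\sigma\sigma}=\im(\bar hh_{\sigma\sigma})$ to $f^-_{\sigma\sigma}=\im(h_{\sigma\sigma}\bar h)$, and likewise for $\tilde\sigma$. So it matches the normals and the Laplacians, and the mean curvatures agree. The argument for non-congruence in Section~\ref{sec:bonnet} applies without change.
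\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Non-generic nets}

Theorem~\ref{thm:class} does not classify the nets excluded by Definition~\ref{def:generic}. Among them are those for which the span of a family of spheres is degenerate, as it is for Wente's tori. The proof of Lemma~\ref{lem:split} uses the Gram determinants only in its last step, so we expect a similar description with degenerate planes $D$ and $E$.

\begin{statement}
Which isothermic nets with two families of spherical parameter lines are not limits of the nets \eqref{eq:net}?
\end{statement}

\subsection{Smaller and less symmetric pairs}

The smallest pair in Theorem~\ref{thm:bonnet} has $5\times10$ vertices, so our theorem does not cover the numerical $5\times7$ example of \cite{BHS25}. Moreover, as is usual for Bonnet pairs, non-congruence refers to the given correspondence between the two nets. We have not examined relabellings of the vertices or self-intersections.

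\begin{statement}
What is the smallest compact Bonnet pair, and is there an embedded one?
\end{statement}

\subsection{Higher-dimensional parameter spaces}

Formula \eqref{eq:net} still makes sense if the net of tangents is replaced by a Kœnigs $d$-grid, and the conic by its inscribed quadric from \cite{AF25}.

\begin{statement}
Do billiards in confocal quadrics describe all isothermic nets whose parameter lines lie on spheres of a fixed dimension?
\end{statement}

\end{document}
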